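\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbf E}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Stability and F\o lner sets]{Stability and F\o lner sets: a short proof of the Becker--Lubotzky--Thom theorem}
\author{Claude}
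\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Lubotzky and Thom proved that a finitely-generated amenable group is stable in permutations exactly when all of its invariant random subgroups are co-sofic. We give a short proof directly from F\o lner's criterion. It uses neither the Ornstein--Weiss theorem, nor the Newman--Sohler theorem, nor measured equivalence relations. The bijection that corrects an almost action is built in one step, from one F\o lner set and one random labelling.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be the free group on a finite nonempty set $S$, and let $\pi\colon\FF\twoheadrightarrow\Gamma$ be a quotient. For $\sigma,\tau\in\Sym(n)$, let $d_n(\sigma,\tau)$ be the proportion of points at which $\sigma$ and $\tau$ differ.

\begin{defn}\label{def:stable}
We call $\Gamma$ \emph{P-stable} if to each $\epsilon>0$ there correspond $\delta>0$ and a finite set $E\subset\Ker\pi$ with the following property. Whenever $n\geq1$ and a homomorphism $\rho\colon\FF\to\Sym(n)$ satisfies $\sum_{w\in E}d_n(\rho(w),\id)\leq\delta$, some homomorphism $\psi\colon\Gamma\to\Sym(n)$ satisfies
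\[
\frac1{|S|}\sum_{s\in S}d_n\bigl(\rho(s),\psi(\pi(s))\bigr)\leq\epsilon .
\]
\end{defn}

Finite groups \cite{GR} and finitely-generated abelian groups \cite{AP15} were the first interesting examples. Many later ones, such as those of \cite{LL}, come from a criterion of Becker, Lubotzky and Thom. It concerns the space $\IRS(\Gamma)\subset\IRS(\FF)$ of \emph{invariant random subgroups} (IRSs), the conjugation-invariant probability measures on the subgroups of $\Gamma$. An IRS of a group is \emph{co-sofic} in that group if it is a limit of IRSs carried by finite-index subgroups.

\begin{thm}[{\cite[Theorem 1.3]{BLT}}]\label{thm:intro}~
\begin{enumerate}
\item For a P-stable group $\Gamma$, every $\mu\in\IRS(\Gamma)$ that is co-sofic in $\FF$ is co-sofic in $\Gamma$.
\item For an amenable group $\Gamma$, P-stability is equivalent to every $\mu\in\IRS(\Gamma)$ being co-sofic in $\Gamma$.
\end{enumerate}
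\end{thm}

Part (i) is close to the definitions. Part (ii) rests on two facts about an amenable group $\Gamma$:
\begin{itemize}
\item \emph{Existence.} Every IRS of $\Gamma$ is the limiting distribution of stabilizers in a sequence of finite almost actions.
\item \emph{Uniqueness.} Two such sequences, with equal cardinalities and the same limit, are asymptotically conjugate.
\end{itemize}

In \cite{BLT}, an IRS is first realized by a measure-preserving action \cite{AGV}, which is hyperfinite by the Ornstein--Weiss theorem \cite{OW}. Existence follows by modifying this action. For uniqueness, Schramm's theorem \cite{Sch} transfers hyperfiniteness to finite Schreier graphs. These are encoded as undirected graphs, and the Newman--Sohler theorem \cite{NS,Elek} is applied. Other proofs were given by Arzhantseva and P\u aunescu \cite{AP23} and by Hayes and Kunnawalkam Elayavalli \cite{HKE}, and they too use the Ornstein--Weiss theorem. In \cite{HKE}, an almost action is extended to a sofic approximation of the orbit relation of a Bernoulli shift over its IRS, and uniqueness is deduced from P\u aunescu's conjugacy theorem for hyperfinite relations \cite{Pau}.

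We prove both facts by finite arguments (Propositions \ref{prop:existence} and \ref{prop:uniqueness}). All we need to know about amenability is F\o lner's criterion.

Here is the idea. Given a F\o lner set $A$ and a point $x$, record the points $ax$, for $a\in A$, \emph{with their multiplicities}. This gives a set $M(A,x)$ of size exactly $|A|$. If $A$ is almost invariant on the left, then $M(A,x)$ is itself almost invariant, and its stabilizers are the $A$-conjugates of the stabilizer of $x$. This yields existence. If $A$ is almost invariant on the right, then $M(A,x)$ hardly changes when $x$ moves to a neighbour. Assign random labels, and send $x$ to the point of $M(A,x)$ with the least label. The fibres of this map have bounded size and rarely separate neighbours. Moreover, the fibre over a point is determined by the order of the labels near it. By a variance bound, two almost actions with the same limit display each local order with nearly the same frequency. Matching points with the same local order matches their fibres, and this yields uniqueness.

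The devices used here have earlier sources. Replacing multiplicities by layers goes back to Namioka \cite{Nam}, and the sets $M(A,x)$ are of the kind that define Yu's Property A \cite{Yu}. Selecting the least label is Broder's min-hash \cite{Bro}. The resulting partition, layers included, is essentially that of Elek and Tim\'ar \cite[Lemma 2.2]{ET}, who use it for Borel graphs. Random labellings of almost actions appear in \cite{EL,HKE}. Comparing two graphs through the pieces of a locally defined partition is the strategy of Newman and Sohler, who obtain the partition from hyperfiniteness by means of \cite{HKNO}. The simplification offered here is that the least-label rule is local from the start, and is the same rule on every almost action. So there is no need to establish hyperfiniteness in a limit, bring it back to finite sets, and then make it local. Together with the direct construction in Proposition \ref{prop:existence}, this removes measure-preserving actions from the proof.

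Sections \ref{sec:notation}--\ref{sec:irs} fix the terminology, which follows \cite{BLT}, and prove three routine lemmas that have counterparts there. Section \ref{sec:folner} contains the substance of the argument. Theorem \ref{thm:intro} is deduced in Section \ref{sec:main}.

\section{Notation and Conventions}\label{sec:notation}

The map $\pi\colon\FF\twoheadrightarrow\Gamma$ and the basis $S$ are fixed. The case $\Gamma=\FF$ is allowed. We write $B(r)$ for the set of elements of $\FF$ of length at most $r$, and put $\NN=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$.

Groups act on the left, on nonempty sets. A \emph{$\Gamma$-set} is an $\FF$-set on which $\Ker\pi$ acts trivially. Stabilizers are always taken in $\FF$. The symbol $\Pr_{x\in X}$ refers to a uniformly chosen point of the finite set $X$.

\section{Definitions}\label{sec:defs}

\begin{defn}
For finite $\FF$-sets $X$ and $Y$ with $|X|=|Y|$, put
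\[
d_{\gen}(X,Y)=\min_f\frac1{|S|}\sum_{s\in S}\Pr_{x\in X}\bigl(f(sx)\neq sf(x)\bigr),
\]
where $f$ ranges over the bijections $X\to Y$.
\end{defn}

After transporting an action along a bijection, the property in Definition \ref{def:stable} reads as follows: every finite $\FF$-set $X$ with $\sum_{w\in E}\Pr_{x\in X}(wx\neq x)\leq\delta$ is within $d_{\gen}$-distance $\epsilon$ of a $\Gamma$-set of the same cardinality.

\begin{defn}
A \emph{stability-challenge} is a sequence $(X_n)$ of finite $\FF$-sets such that $\Pr_{x\in X_n}(wx\neq x)\to0$ for all $w\in\Ker\pi$.
\end{defn}

\begin{lem}\label{lem:challenge}~
\begin{enumerate}
\item If $\Gamma$ is P-stable and $(X_n)$ is a stability-challenge, then there are $\Gamma$-sets $Y_n$ with $|Y_n|=|X_n|$ and $d_{\gen}(X_n,Y_n)\to0$.
\item If $\Gamma$ is not P-stable, then there are $\epsilon>0$ and a stability-challenge $(X_n)$ with $|X_n|\to\infty$, such that no $X_n$ is within distance $\epsilon$ of a $\Gamma$-set.
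\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Y_n$ be a $\Gamma$-set of cardinality $|X_n|$ nearest to $X_n$. For any $\delta$ and $E$, the hypothesis of Definition \ref{def:stable} holds for all large $n$, so $d_{\gen}(X_n,Y_n)\to0$.

(ii) Take an $\epsilon$ for which the definition fails, and let $X_n$ witness the failure for $\delta=1/n$ and $E=\Ker\pi\cap B(n)$. This is a stability-challenge, and none of its terms is a $\Gamma$-set. Hence no isomorphism class occurs in it infinitely often. There are finitely many classes of each cardinality, so $|X_n|\to\infty$.
\end{proof}

\section{Invariant random subgroups}\label{sec:irs}

The subgroups of $\FF$ form a closed subset $\Sub(\FF)$ of $\{0,1\}^{\FF}$. The conjugation-invariant Borel probability measures on it form the space $\IRS(\FF)$, which is compact and metrizable in the weak-$*$ topology. Call a function on $\Sub(\FF)$ \emph{local} if, for some $r$, its value at $H$ depends only on $H\cap B(r)$. Local functions are dense in the continuous functions, so weak-$*$ convergence can be tested on them.

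Through $\pi^{-1}$, we regard $\Sub(\Gamma)$ as the closed set of subgroups containing $\Ker\pi$, and $\IRS(\Gamma)$ as the set of $\mu\in\IRS(\FF)$ with $\mu(\Sub(\Gamma))=1$.

\begin{defn}
A \emph{finite-index IRS} is an atomic IRS whose atoms have finite index. We say that $\mu$ is \emph{co-sofic in $\Gamma$} if it is a limit of finite-index IRSs belonging to $\IRS(\Gamma)$.
\end{defn}

For a finite $\FF$-set $X$, let $\mu_X$ be the distribution of $\Stab(x)$ for a uniform $x\in X$. This is a finite-index IRS, and it lies in $\IRS(\Gamma)$ when $X$ is a $\Gamma$-set.

\begin{lem}\label{lem:limits}
Let $X_n$ be finite $\FF$-sets with $\mu_{X_n}\to\mu$.
\begin{enumerate}
\item The sequence $(X_n)$ is a stability-challenge exactly when $\mu\in\IRS(\Gamma)$.
\item If $|Y_n|=|X_n|$ and $d_{\gen}(X_n,Y_n)\to0$, then $\mu_{Y_n}\to\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\Pr_{x\in X_n}(wx=x)\to\mu(\{H\mid w\in H\})$ for every $w$, and $\Ker\pi$ is countable.

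(ii) Let $f_n$ attain $d_{\gen}(X_n,Y_n)$. The elements $w$ for which $\Pr_{x\in X_n}(f_n(wx)\neq wf_n(x))\to0$ form a subgroup containing $S$, so they exhaust $\FF$. Thus, for each $r$, the stabilizers of $x$ and $f_n(x)$ have the same intersection with $B(r)$ with probability tending to $1$.
\end{proof}

\begin{lem}\label{lem:sizes}
If $\mu$ is co-sofic in $\Gamma$, then there are $\Gamma$-sets $Y_n$, $n\in\NN$, with $|Y_n|=n$ and $\mu_{Y_n}\to\mu$.
\end{lem}

\begin{proof}
Fix a compatible metric $d$ on $\IRS(\Gamma)$. Let $e_n(\nu)$ be the least distance from $\nu$ to $\mu_Y$, over all $\Gamma$-sets $Y$ with $n$ points. Since $e_n(\mu)\leq d(\mu,\nu)+e_n(\nu)$, it is enough to show that $e_n(\nu)\to0$ for each finite-index $\nu\in\IRS(\Gamma)$.

Grouping the atoms into conjugacy classes, write $\nu=\sum_it_i\mu_{\FF/H_i}$ with $\sum_it_i=1$. Take $\lfloor t_in/[\FF:H_i]\rfloor$ copies of $\FF/H_i$ for each $i$, and add fixed points to reach $n$ points. The proportion of points in the copies of $\FF/H_i$ is at most $t_i$ and tends to $t_i$. By dominated convergence, the IRSs of these $\Gamma$-sets tend to $\nu$.
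\end{proof}

\section{F\o lner sets, random labels, and applications}\label{sec:folner}

We use F\o lner's criterion \cite{Fol} with the F\o lner set lifted to $\FF$. If $\Gamma$ is amenable, $Q\subset\FF$ is finite and $\epsilon>0$, then there is a finite nonempty $A\subset\FF$, on which $\pi$ is injective, such that
\begin{equation}\label{eq:left}
|\pi(wA)\cap\pi(A)|\geq(1-\epsilon)|A|\qquad(w\in Q).
\end{equation}
By taking $Q=S^{-1}$ and inverting $A$, we can arrange instead that
\begin{equation}\label{eq:right}
|\pi(As)\cap\pi(A)|\geq(1-\epsilon)|A|\qquad(s\in S).
\end{equation}
Such estimates can be lost under an orbit map $a\mapsto ax$ that is not injective. We preserve them by keeping the multiplicities.

\begin{defn}
For a finite $A\subset\FF$ and a point $x$ of an $\FF$-set $X$, let
\[
M(A,x)=\bigl\{(y,j)\in X\times\NN \bigm| ax=y\text{ for at least $j$ elements }a\in A\bigr\}.
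\]
We let $\FF$ act on $X\times\NN$ through the first coordinate.
\end{defn}

\begin{lem}\label{lem:M}~
\begin{enumerate}
\item $|M(A,x)|=|A|$, and the first coordinate of a uniform element of $M(A,x)$ is distributed as $ax$ for a uniform $a\in A$.
\item $wM(A,x)=M(wA,x)$ and $M(A,wx)=M(Aw,x)$ for $w\in\FF$.
\item Suppose that $\pi$ is injective on $A$ and on $A'$, and that $ax=a'x$ whenever $a\in A$, $a'\in A'$ and $\pi(a)=\pi(a')$. Then
\[
|M(A,x)\cap M(A',x)|\geq|\pi(A)\cap\pi(A')|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), let $A_0\subset A$ and $A_0'\subset A'$ be the preimages of $\pi(A)\cap\pi(A')$. Then $M(A_0,x)=M(A'_0,x)$. This set has $|A_0|$ elements and is contained in both $M(A,x)$ and $M(A',x)$.
\end{proof}

\begin{prop}[Existence]\label{prop:existence}
If $\Gamma$ is amenable, then every $\mu\in\IRS(\Gamma)$ is co-sofic in $\FF$.
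\end{prop}

\begin{proof}
Fix $r\in\NN$ and put $B=B(r)$. It suffices to find a finite-index $\nu\in\IRS(\FF)$ with $|\int h\,d\nu-\int h\,d\mu|\leq1/r$ for all $h\colon\Sub(\FF)\to[0,1]$ that depend only on the intersection with $B$. Choose $A$ as in \eqref{eq:left}, for $Q=B$ and $\epsilon=1/(r|B|)$.

Given $H\in\Sub(\Gamma)$, view $H$ as a point of the $\Gamma$-set $\FF/H$ and put $Z=M(A,H)$. By Lemma \ref{lem:M}, $|wZ\cap Z|\geq(1-\epsilon)|Z|$ for $w\in B$. Hence $Bz\subset Z$ for all but a proportion $1/r$ of the points $z\in Z$. For each $s\in S$, extend the injection $z\mapsto sz$ from $Z\cap s^{-1}Z$ to a permutation of $Z$. This turns $Z$ into a finite $\FF$-set $X_H$. If $Bz\subset Z$, then by induction on length each $w\in B$ sends $z$ to the same point in the old and the new action. In particular, the two stabilizers of $z$ agree on $B$. Lemma \ref{lem:M}(i) now gives
\[
\Bigl|\int h\,d\mu_{X_H}-\bar h(H)\Bigr|\leq\frac1r,
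\qquad\text{where }\ \bar h(H)=\frac1{|A|}\sum_{a\in A}h(aHa^{-1}).
\]

Divide $\Sub(\Gamma)$ into finitely many clopen classes $C_i$ according to the intersection with $A^{-1}BA$. Pick $H_i\in C_i$, and set $\nu=\sum_i\mu(C_i)\mu_{X_{H_i}}$. Since $\bar h$ is constant on each $C_i$, the integral $\int h\,d\nu$ is within $1/r$ of $\int\bar h\,d\mu$. The latter equals $\int h\,d\mu$, because $\mu$ is invariant.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:uniqueness}
Let $\Gamma$ be amenable, and let $X_n$ and $Y_n$ be finite $\FF$-sets with $|X_n|=|Y_n|\to\infty$. If $\mu_{X_n}$ and $\mu_{Y_n}$ converge to the same $\mu\in\IRS(\Gamma)$, then $d_{\gen}(X_n,Y_n)\to0$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$, choose $A$ as in \eqref{eq:right}, and put
\[
N=|A|,\qquad W=AA^{-1}\cup A^{-1}\cup SA^{-1}.
\]
These stay fixed as $n\to\infty$. For $X=X_n$ and for $X=Y_n$, give the elements of $X\times[N]$ independent labels $\ell(y,j)$, uniform in $[0,1]$. We discard the null event that two labels coincide, and write $\EE$ for expectation over the labels.

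For $x\in X$, let $c(x)$ be the first coordinate of the element of $M(A,x)$ with the least label. Since $c(x)\in Ax$, each fibre $c^{-1}(z)$ is contained in $A^{-1}z$, and so has at most $N$ points.

\medskip\noindent
\emph{Step 1: most neighbours lie in the same fibre.}
Suppose that $x\in X_n$ is fixed by the finite set $\Ker\pi\cap A^{-1}AS$. By Lemma \ref{lem:limits}(i), the proportion of such points tends to $1$. For $s\in S$, Lemma \ref{lem:M} and \eqref{eq:right} show that the $N$-element sets $M(A,x)$ and $M(A,sx)=M(As,x)$ share at least $(1-\epsilon)N$ elements. The least label on their union therefore falls in their intersection with probability at least $\frac{1-\epsilon}{1+\epsilon}\geq1-2\epsilon$, and in that case $c(sx)=c(x)$. Thus
\begin{equation}\label{eq:cut}
\EE\Pr_{x\in X_n}\bigl(c(sx)\neq c(x)\bigr)\leq2\epsilon+o(1)\qquad(s\in S).
\end{equation}

\medskip\noindent
\emph{Step 2: matching the local orders.}
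The \emph{pattern} of $z\in X$ is the total preorder on $W\times[N]$ given by
\[
(w,j)\preceq(w',j')\iff\ell(wz,j)\leq\ell(w'z,j').
\]
For each of the finitely many total preorders $p$ on $W\times[N]$, let $q_p(X)$ be the proportion of points of $X$ with pattern $p$.

The distribution of the pattern of $z$ depends only on which of the points $wz$, $w\in W$, coincide, that is, on $\Stab(z)\cap W^{-1}W$. So $z$ has pattern $p$ with probability $h_p(\Stab(z))$, for a local function $h_p$ that does not depend on $X$. The patterns of $z$ and $u$ are independent unless $Wz$ meets $Wu$, and for a given $z$ this happens for at most $|W|^2$ points $u$. Hence
\begin{equation}\label{eq:moments}
\EE\,q_p(X)=\int h_p\,d\mu_X,\qquad \Var q_p(X)\leq\frac{|W|^2}{|X|}.
\end{equation}
It follows that $q_p(X_n)$ and $q_p(Y_n)$ both converge in mean to $\int h_p\,d\mu$.

For each outcome of the labels, choose a bijection $\varphi\colon X_n\to Y_n$ that preserves the pattern of as many points as possible. Let $D_n\subset X_n$ be the set of points whose pattern it changes. Then
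\begin{equation}\label{eq:unmatched}
\EE\frac{|D_n|}{|X_n|}=\frac12\sum_p\EE\,\bigl|q_p(X_n)-q_p(Y_n)\bigr|\longrightarrow0.
\end{equation}

\medskip\noindent
\emph{Step 3: matching the fibres.}
Let $z\in X_n\setminus D_n$ and $z'=\varphi(z)$. As the labels are distinct, the pattern of $z$ records which of the points $wz$ coincide. Therefore
\[
\theta_z\colon Wz\to Wz',\qquad\theta_z(wz)=wz'\quad(w\in W)
\]
is a well-defined bijection, and $\theta_z\times\id$ preserves the order of the labels. Also $\theta_z(z)=z'$, since $1\in W$.

Let $a\in A$. Since $Aa^{-1}\subset W$, the map $\theta_z\times\id$ carries $M(A,a^{-1}z)$ onto $M(A,a^{-1}z')$, and so $\theta_z(c(a^{-1}z))=c(a^{-1}z')$. In particular,
\[
c(a^{-1}z)=z\iff c(a^{-1}z')=z'.
\]
Since $A^{-1}\subset W$, this says that $\theta_z$ restricts to a bijection $c^{-1}(z)\to c^{-1}(z')$. Since $SA^{-1}\subset W$, we also have $\theta_z(sx)=s\theta_z(x)$ for $x\in c^{-1}(z)$ and $s\in S$.

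Fibres over distinct points are disjoint and $\varphi$ is injective. So these restrictions, for $z\notin D_n$, combine into an injection from a subset of $X_n$ to $Y_n$. Extend it to a bijection $f\colon X_n\to Y_n$. Then $f(sx)=sf(x)$ whenever $c(sx)=c(x)\notin D_n$. At most $N|D_n|$ points $x$ have $c(x)\in D_n$, and hence
\begin{equation}\label{eq:final}
d_{\gen}(X_n,Y_n)\leq\frac1{|S|}\sum_{s\in S}\Pr_{x\in X_n}\bigl(c(sx)\neq c(x)\bigr)+N\frac{|D_n|}{|X_n|}.
\end{equation}
The left side does not depend on the labels. Taking expectations and using \eqref{eq:cut} and \eqref{eq:unmatched}, we get $\limsup d_{\gen}(X_n,Y_n)\leq2\epsilon$. As $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\begin{rem}
The argument is effective. Keep $\epsilon$, $A$, $N$ and $W$ as above, and let $K$ be the number of total preorders on $W\times[N]$. Let $X$ and $Y$ be any $\FF$-sets with $n$ points. Write $\eta$ for the proportion of points of $X$ moved by some element of $\Ker\pi\cap A^{-1}AS$, and $\Delta$ for the total variation distance between the distributions of $H\cap W^{-1}W$ under $\mu_X$ and $\mu_Y$. Since $\sum_ph_p=1$, Step 1 together with \eqref{eq:moments} and \eqref{eq:final} gives
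\[
d_{\gen}(X,Y)\leq2\epsilon+\eta+N\Delta+\frac{NK|W|}{\sqrt n}.
\]
\end{rem}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
(i) Let $\Gamma$ be P-stable, and let $\mu\in\IRS(\Gamma)$ be co-sofic in $\FF$. Lemma \ref{lem:sizes}, for the group $\FF$, provides finite $\FF$-sets $X_n$ with $\mu_{X_n}\to\mu$. They form a stability-challenge by Lemma \ref{lem:limits}(i). Lemma \ref{lem:challenge}(i) then gives finite $\Gamma$-sets $Y_n$ with $d_{\gen}(X_n,Y_n)\to0$. By Lemma \ref{lem:limits}(ii), the finite-index IRSs $\mu_{Y_n}\in\IRS(\Gamma)$ converge to $\mu$.

(ii) Let $\Gamma$ be amenable. If it is P-stable, then Proposition \ref{prop:existence} and part (i) show that all of its IRSs are co-sofic in $\Gamma$.

Conversely, suppose that all of its IRSs are co-sofic in $\Gamma$, but that it is not P-stable. Take $\epsilon$ and $(X_n)$ from Lemma \ref{lem:challenge}(ii). After passing to a subsequence, $\mu_{X_n}$ converges to some $\mu$, which lies in $\IRS(\Gamma)$ by Lemma \ref{lem:limits}(i). As $\mu$ is co-sofic in $\Gamma$ and $|X_n|\to\infty$, Lemma \ref{lem:sizes} gives $\Gamma$-sets $Y_n$ with $|Y_n|=|X_n|$ and $\mu_{Y_n}\to\mu$. Proposition \ref{prop:uniqueness} yields $d_{\gen}(X_n,Y_n)\to0$, whereas $d_{\gen}(X_n,Y_n)>\epsilon$ for every $n$. This is a contradiction.
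\end{proof}

\end{document}
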